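\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Index}{Index}
\let\la=\langle
\let\ra=\rangle
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Mikhailov--Wu theorem]
{A short proof of the Mikhailov--Wu description of homotopy groups of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mikhailov and Wu identified $\pi_n(S^k)$, for $k\geq3$ and $(n,k)\neq(3,3)$,
with the center of an explicit quotient of an amalgamated product of two pure
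braid groups. We give a short proof. The freeness of the amalgamated subgroup
comes from a Magnus expansion modulo $2$, and the relations of the quotient
come from one induction on the strands.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof, from classical results alone, of the theorem
of Mikhailov and Wu~\cite{MW} which presents the homotopy groups of $S^k$,
$k\geq3$, as centers of groups built from pure braids. We write $Z(G)$ for the
center of $G$ and $[a,b]=a^{-1}b^{-1}ab$. Longer commutators, of elements or of
subgroups, are left-normed: $[a_1]=a_1$ and
$[a_1,\ldots,a_t]=[[a_1,\ldots,a_{t-1}],a_t]$.

The first description of this kind concerns the $2$-sphere. We recall it only
as background.

\begin{thm}[Wu~\cite{Wu}, in the form given in~\cite{MW}]
Let $n\geq2$, let $F=\la a_1,\ldots,a_n\mid a_1\cdots a_n\ra$, and let $R_i$ be
the normal closure of $a_i$ in $F$. Then $\pi_n(S^2)$ is isomorphic to the
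center of $F/\prod_{\sigma\in\Sigma_n}[R_{\sigma(1)},\ldots,R_{\sigma(n)}]$.
\end{thm}

For higher spheres, Mikhailov and Wu start from the pure braid group $P_n$. Its
standard generator $A_{i,j}$, $1\leq i<j\leq n$, links strands $i$ and $j$ in
front of the other strands. A \emph{cable} of a pure braid is obtained by
replacing each strand with a block of one or more parallel strands. A pure
braid is \emph{Brunnian} if the deletion of any single strand makes it trivial.
Fix $k\geq3$.
\begin{enumerate}
\item[]\textbf{Step 1.} For $1\leq i\leq k-2$, denote by $x_i\in P_{k-1}$ the
cable of $A_{1,2}\in P_2$ whose first block has $i$ strands.
\item[]\textbf{Step 2.} Put $\alpha_3=x_1$, and for $k\geq4$ put
$$
\alpha_k=[x_1^{-1},\,x_1x_2^{-1},\,\ldots,\,x_{k-3}x_{k-2}^{-1},\,x_{k-2}].
$$
\item[]\textbf{Step 3.} Form the $\binom{n-1}{k-2}$ cables of $\alpha_k$ with
$n$ strands. They generate a subgroup $Q_{n,k}\leq P_n$, which is trivial when
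$n<k-1$.
\end{enumerate}
In $P_n\ast_{Q_{n,k}}P_n$ we mark the elements of the second factor with a
prime, and we write $R_{i,j}$ for the normal closure of $\{A_{i,j},A'_{i,j}\}$.
The \emph{symmetric commutator subgroup} is
\begin{equation}\label{eq:sym}
[R_{i,j}\mid 1\leq i<j\leq n]_S=
\prod_{\{i_1,j_1,\ldots,i_t,j_t\}=\{1,\ldots,n\}}
[R_{i_1,j_1},\ldots,R_{i_t,j_t}],
\end{equation}
where $t\geq1$ is arbitrary. We prove the following.

\begin{thm}[{Mikhailov--Wu~\cite[Theorem 1.2]{MW}}]\label{thm:main}
If $k\geq3$, $n\geq1$ and $(n,k)\neq(3,3)$, then
$$
\pi_n(S^k)\cong
Z\bigl((P_n\ast_{Q_{n,k}}P_n)/[R_{i,j}\mid 1\leq i<j\leq n]_S\bigr).
$$
\end{thm}

\noindent\textbf{Note.} The statement fails for $(n,k)=(3,3)$;
see~\cite[\S3.5]{MW}. As in that paper, $\alpha_k$ may be replaced by any
nontrivial Brunnian braid in $\la x_1,\ldots,x_{k-2}\ra$. We prove this more
general form as Theorem~\ref{thm:general}.

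\smallskip

We now compare the argument with earlier work. We keep the framework
of~\cite{MW}: the amalgamated products form a simplicial group with classifying
space $S^k$, and \eqref{eq:sym} is its group of Moore boundaries. The
difficulty lies in two places, and we replace the argument in both.

The first is the freeness of $Q_{n,k}$. In~\cite{MW} it rests on the theorem of
Cohen and Wu~\cite[Theorem 1.2]{CW} that the cables of $A_{1,2}$ are free
generators of the group they generate. Cohen and Wu prove this by computing in
the Lie algebra of the infinitesimal braid relations. Ionin~\cite{Ionin} found
a group-theoretic proof, which uses an automorphism of $P_n$, a presentation of
an auxiliary subgroup as an HNN extension, and a simultaneous induction on
three statements. We observe instead that $x_i$ acts on a free group with basis
$u_1,u_2,\ldots$ by conjugating each $u_j$ by $u_i$ or by $u_i^{-1}$. In the
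Magnus expansion modulo $2$ this sign is invisible to first order. So the $x_i$
have the same leading terms as the inner automorphisms by the $u_i$, and they
satisfy no relation. Comparison of leading terms is also the strategy
of~\cite{CW}, and its use for automorphisms of free groups goes back to
Andreadakis~\cite{And}. It is the reduction modulo $2$ that removes the
computation.

The second is the determination of the boundaries. In~\cite[\S3.4]{MW} this
takes an auxiliary sequence of free groups, explicit bases for kernels of
faces, an algorithm from~\cite{Wu}, and the theorem of Li and Wu~\cite{LW} that
fat and symmetric commutator subgroups agree. Lemma~\ref{lem:brun} replaces all
four. Its closest relative is Stanford's description of Brunnian
braids~\cite[Theorem 2.1]{Stanford}, from which we take the retractions of
$P_n$. Stanford runs a collection process, which produces commutators with
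arbitrary bracketing. We use the fact that the left-normed commutators already
generate a normal subgroup, so that nothing has to be collected or rebracketed.

The other steps are short versions of arguments in~\cite{MW,Wu}, and we prove
them in full. From homotopy theory we assume only
Proposition~\ref{prop:classical}. From group theory we use Artin's action of
braids on a free group~\cite[Chapter 1]{Birman}, the normal form in amalgamated
products, and two facts on free groups: their subgroups are free, and $r$
generators of a free group of finite rank $r$ form a basis
(see~\cite[Chapters 2 and 4]{MKS}).

Section~\ref{sec:simp} contains the background on simplicial groups. In
Section~\ref{sec:proof} we treat the cables, then the classifying space, then
the boundaries, and we deduce Theorem~\ref{thm:main}.

\section{Simplicial Groups and Their Classifying Spaces}\label{sec:simp}

To match the numbering of strands, \emph{we raise all the usual simplicial
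indices by one}. Thus a simplicial group $G$ has terms $G_1,G_2,\ldots$, where
$G_n$ consists of the simplices of dimension $n-1$. The faces on $G_n$ are
$d_1,\ldots,d_n$ and the degeneracies are $s_1,\ldots,s_n$. All our simplicial
groups are countable and have $G_1=1$. For $n\geq2$ the Moore chains, cycles
and boundaries are
$$
N_nG=\bigcap_{i=2}^n\Ker d_i,\qquad
\calZ_nG=\bigcap_{i=1}^n\Ker d_i,\qquad
\calB_nG=d_1(N_{n+1}G)\leq\calZ_nG.
$$
Each face is split by a degeneracy and hence is onto. In particular $\calB_nG$
is normal in $G_n$.

For a discrete group $H$, let $BH$ be its nerve, which is a $K(H,1)$. For a
simplicial group $G$, let $BG$ be the realization of the bisimplicial set
$n\mapsto BG_n$.

\begin{prop}\label{prop:classical}
We have the following classical facts.
\begin{enumerate}
\item[1)] The realization $|G|$ is a path-connected topological group, $BG$ is
connected, and $\Omega BG\simeq|G|$. For $n\geq2$, sending a cycle to its
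characteristic map $(\Delta^{n-1},\partial\Delta^{n-1})\to(|G|,1)$ gives
$$
\calZ_nG/\calB_nG\cong\pi_{n-1}(|G|)\cong\pi_n(BG).
$$
\item[2)] Realization of bisimplicial sets commutes with double mapping
cylinders, and it turns termwise weak equivalences into homotopy equivalences.
\item[3)] If $H'\leftarrow H\to H''$ are monomorphisms of discrete groups, the
natural map from the double mapping cylinder of $BH'\leftarrow BH\to BH''$ to
$B(H'\ast_HH'')$ is a weak equivalence.
\end{enumerate}
\end{prop}

For (1), which includes Moore's theorem, and for (2), see~\cite{Curtis}
and~\cite[Chapters III--V]{GJ}. Assertion (3) is Whitehead's asphericity
theorem~\cite[Theorem 5]{Whitehead}.

The next lemma is Wu's criterion~\cite[Proposition 2.14]{Wu}, taken one degree
at a time. The lemma after it is standard.

\begin{lem}\label{lem:center}
If $n\geq2$ and $Z(G_{n-1})=1$, then $Z(G_n/\calB_nG)=\calZ_nG/\calB_nG$.
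\end{lem}
\begin{proof}
Each $d_i$ induces an epimorphism $G_n/\calB_nG\to G_{n-1}$, which maps the
center into $Z(G_{n-1})=1$. So central elements are represented by cycles.

Conversely, let $z\in\calZ_nG$ and $g\in G_n$, and regard both as maps
$\Delta^{n-1}\to|G|$. Since $|G|$ is path-connected, there is a homotopy $g_t$
from $g$ to the constant map $1$. Then $g_t^{-1}zg_t$ is a homotopy from
$g^{-1}zg$ to $z$ relative to $\partial\Delta^{n-1}$. Hence
$g^{-1}zg\equiv z$ modulo $\calB_nG$.
\end{proof}

\begin{lem}\label{lem:onto}
If a simplicial homomorphism $f\colon G\to H$ is termwise onto, then
$f(\calB_nG)=\calB_nH$.
\end{lem}
\begin{proof}
It suffices to lift each $h\in N_{n+1}H$ to $N_{n+1}G$. Take any lift $g$, and
for $j=n+1,n,\ldots,2$ in turn replace $g$ by $g\,(s_{j-1}d_jg)^{-1}$. This
does not change $f(g)$, because $d_jh=1$. It makes $d_jg$ trivial. It keeps
$d_ig$ trivial for $i>j$, because then $d_is_{j-1}d_j=s_{j-1}d_jd_i$.
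\end{proof}

\section{Cables, Brunnian Words and Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{The Simplicial Group of Pure Braids}

The groups $\AP_n=P_n$ form a simplicial group $\AP$, in which $d_i$ deletes
the $i$th strand and $s_i$ doubles it~\cite{BCWW,CW}. The cycles are the
Brunnian braids, and the cables of a braid $\beta$ are its iterated
degeneracies (including $\beta$ itself). Deleting one strand from a cable of
$\beta$ gives another cable of $\beta$, unless that strand is a whole block.
If it is the $j$th block, the result is a cable of $d_j\beta$.

Let $\iota\colon P_n\to P_{n+1}$ add a straight strand on the left. Then
$d_1\iota=\id$ and $d_{j+1}\iota=\iota d_j$, so each cycle $z$ is the boundary
of the Moore chain $\iota z$. The same identities hold in the termwise free
product $\AP\ast\AP$, with $\iota$ applied to both factors. This standard
extra degeneracy argument gives
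\begin{equation}\label{eq:cone}
\calB_n\AP=\calZ_n\AP,\qquad \calB_n(\AP\ast\AP)=\calZ_n(\AP\ast\AP).
\end{equation}
In particular $B(\AP)$ is contractible, by
Proposition~\ref{prop:classical}(1); compare~\cite[Theorem 1.1]{CW}.

\subsection{The Cables of $A_{1,2}$}

For any $n\geq2$ and $1\leq i\leq n-1$, let $x_i\in P_n$ be the cable of
$A_{1,2}\in P_2$ with blocks $\{1,\ldots,i\}$ and $\{i+1,\ldots,n\}$. Put
$X_n=\la x_1,\ldots,x_{n-1}\ra\leq P_n$.

\begin{thm}[Cohen--Wu]\label{thm:CW}
The group $X_n$ is free with basis $x_1,\ldots,x_{n-1}$.
\end{thm}
\begin{proof}
The homomorphism $s_n\colon P_n\to P_{n+1}$ sends $x_i$ to $x_i$. So it is
enough to show that $x_1,\ldots,x_{n-1}$ satisfy no relation in $P_{n+1}$.

\smallskip\noindent\textit{The action.}
In Artin's action of $P_{n+1}$ on the free group with basis
$a_1,\ldots,a_{n+1}$, every braid fixes $a_1\cdots a_{n+1}$. The full twist
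$\tau_{p,q}$ of the strands $p,\ldots,q$ sends $a_j$ to
$(a_p\cdots a_q)a_j(a_p\cdots a_q)^{-1}$ for $p\leq j\leq q$, and it fixes the
other $a_j$. The action descends to
$$
\Gamma=\la a_1,\ldots,a_{n+1}\mid a_1\cdots a_{n+1}\ra,
$$
which is free on the elements
$$
u_j=a_1\cdots a_j=(a_{j+1}\cdots a_{n+1})^{-1},\qquad 1\leq j\leq n.
$$
A full twist of all the strands takes two complementary blocks once around each
other and twists each block once, so
$\tau_{1,n+1}=x_i\,\tau_{1,i}\,\tau_{i+1,n+1}$. Since $\tau_{1,n+1}$ acts
trivially on $\Gamma$, the braid $x_i$ acts as the inverse of
$\tau_{1,i}\tau_{i+1,n+1}$. The two expressions for $u_j$ now give
\begin{equation}\label{eq:action}
x_i(u_j)=
\begin{cases}
u_i^{-1}u_ju_i&\text{if } j\leq i,\\
u_iu_ju_i^{-1}&\text{if } j\geq i.
\end{cases}
\end{equation}

\smallskip\noindent\textit{Reduction modulo $2$.}
Let $\Lambda=\F_2\la\!\la U_1,\ldots,U_n\ra\!\ra$ be the ring of power series
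in noncommuting variables. Below, ``$+\cdots$'' stands for terms of higher
degree. The Magnus expansion $u_j\mapsto1+U_j$ embeds $\Gamma$ in the units of
$\Lambda$. Indeed, consider $u_{j_1}^{m_1}\cdots u_{j_t}^{m_t}$ with nonzero
exponents and with adjacent indices distinct. If $q_\nu$ is the largest power
of $2$ dividing $m_\nu$, then the $\nu$th factor expands as
$1+U_{j_\nu}^{q_\nu}+\cdots$, and $U_{j_1}^{q_1}\cdots U_{j_t}^{q_t}$ has
coefficient $1$ in the product.

An automorphism $\varphi$ of $\Gamma$ extends uniquely to a continuous
automorphism of $\Lambda$, by $U_j\mapsto\varphi(u_j)-1$. Thus $P_{n+1}$ acts
on $\Lambda$. In characteristic $2$, both $u_i$ and $u_i^{-1}$ have the form
$1+U_i+\cdots$. Hence \emph{both} cases of~\eqref{eq:action} give
$$
x_i(U_j)=U_j+\delta_i(U_j)+\cdots,\qquad\text{where }\ \delta_i(f)=U_if+fU_i.
$$
Since $\delta_i$ is a derivation, $x_i(f)=f+\delta_i(f)+\cdots$ for every
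monomial $f$. In other words, the linear operator $D_i=x_i-\id$ on $\Lambda$
raises degrees by at least one, and $D_i-\delta_i$ raises them by at least two.

\smallskip\noindent\textit{The leading term of a word.}
Let $w$ be a nonempty reduced word in $n-1$ letters. Then
$$
w(u_1,\ldots,u_{n-1})=1+h(U_1,\ldots,U_{n-1})+\cdots
$$
with $h\neq0$ homogeneous of positive degree. We may substitute $D_i$ for $U_i$
in this identity, since the $D_i$ raise degrees. Applying the resulting
operator to $U_n$, we get
$$
w(x_1,\ldots,x_{n-1})(U_n)=U_n+h(\delta_1,\ldots,\delta_{n-1})(U_n)+\cdots.
$$
In the middle term, a monomial ends in $U_n$ exactly when every $\delta_i$ has
multiplied on the left. These monomials add up to
$h(U_1,\ldots,U_{n-1})U_n\neq0$. Therefore $w(x_1,\ldots,x_{n-1})\neq1$.
\end{proof}

\subsection{The Model for $\Omega S^k$}

Let $k\geq3$, and let $\alpha\in X_{k-1}$ be a nontrivial Brunnian braid. Let
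$Y_n\subseteq P_n$ consist of $1$ and the $n$-strand cables of $\alpha$, and
put $Q_n=\la Y_n\ra$. As $\alpha$ is Brunnian, $Y$ is a simplicial subset of
$\AP$, and so $Q$ is a simplicial subgroup. Degeneracies are homomorphisms and
take cables of $A_{1,2}$ to cables of $A_{1,2}$, so $Q_n\leq X_n$ for $n\geq2$.

As in~\cite[Lemma 3.2]{MW}, the freeness of $X_n$ reduces the next statement to
an abelian one.

\begin{lem}\label{lem:cables}
The $r=\binom{n-1}{k-2}$ cables of $\alpha$ with $n$ strands form a free basis
of $Q_n$.
\end{lem}
\begin{proof}
We may assume $n\geq k-1$. Label the cables $y_\lambda$ by the sequences
$1=\lambda_1<\cdots<\lambda_{k-1}\leq n$ of the first strands of their blocks.
For such a sequence $\mu$, let $\rho_\mu\colon P_n\to P_{k-1}$ delete all
strands except $\mu_1,\ldots,\mu_{k-1}$. If some block of $y_\lambda$ is
deleted entirely, then $\rho_\mu(y_\lambda)=1$. Otherwise each $\mu_j$ lies in
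the $j$th block, so that $\mu_j\geq\lambda_j$ for all $j$ and
$\rho_\mu(y_\lambda)=\alpha$. The second case occurs when $\mu=\lambda$.

The $\rho_\mu$ therefore define a homomorphism
$Q_n\to\la\alpha\ra^r\cong\Z^r$. Its matrix on the $y_\lambda$ is unitriangular
for the lexicographic order, so it is onto. Now $Q_n$ is free, being a subgroup
of $X_n$. It has $r$ generators and maps onto $\Z^r$, so its rank is $r$ and
these generators form a basis.
\end{proof}

Let $\calT=\AP\ast_Q\AP$ be the simplicial group with terms
$\calT_n=P_n\ast_{Q_n}P_n$, whose faces and degeneracies act on both factors.
The following is~\cite[Theorem 3.3]{MW}. The proof includes the cases that we
need of results of Milnor~\cite{Milnor} and of Kan and Thurston~\cite{KT}.

\begin{thm}\label{thm:model}
$B\calT\simeq S^k$.
\end{thm}
\begin{proof}
The nondegenerate simplices of $Y$ are the vertex $1$ and the $(k-2)$-simplex
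$\alpha$, so $|Y|\cong S^{k-2}$. Each element of $Y_n$ is a loop in $BQ_n$, and
the loop $1$ is constant. This gives maps $S^1\wedge Y_n\to BQ_n$ which commute
with faces and degeneracies. They are weak equivalences by
Lemma~\ref{lem:cables}. Proposition~\ref{prop:classical}(2) then gives
$BQ\simeq S^1\wedge|Y|\cong S^{k-1}$.

By Proposition~\ref{prop:classical}(2) and (3), $B\calT$ is homotopy equivalent
to the double mapping cylinder of $B(\AP)\leftarrow BQ\to B(\AP)$. Both ends
are contractible, so $B\calT\simeq\Sigma BQ\simeq S^k$.
\end{proof}

\subsection{A Lemma on Brunnian Words}

Let $\tilde R_{i,j}$ be the normal closure of $\{A_{i,j},A'_{i,j}\}$ in the
free product $P_n\ast P_n$. The symmetric commutator subgroup of the
$\tilde R_{i,j}$ is defined as in~\eqref{eq:sym}.

\begin{lem}\label{lem:brun}
For $n\geq2$ we have
$\calZ_n(\AP\ast\AP)=[\tilde R_{i,j}\mid 1\leq i<j\leq n]_S$.
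\end{lem}
\begin{proof}
The faces $d_i$ and $d_j$ kill $\tilde R_{i,j}$. So every face kills every
factor of the right side, which therefore consists of cycles.

For the converse, call the elements $A_{i,j}^{\pm1}$ and $(A'_{i,j})^{\pm1}$
\emph{letters}. For an expression $c=[g_1,\ldots,g_t]$ in letters, with
$t\geq1$, let $\Index(c)$ be the set of all subscripts occurring in it. For
$0\leq m\leq n$, let $L_m$ be the subgroup generated by those $c$ with
$\{1,\ldots,m\}\subseteq\Index(c)$. Then $L_0=P_n\ast P_n$, and $L_n$ lies in
the symmetric commutator subgroup. Each $L_m$ is normal, because
$g^{-1}cg=c\,[c,g]$ for every letter $g$. We claim that
\begin{equation}\label{eq:step}
L_{m-1}\cap\Ker d_m\leq L_m\qquad(1\leq m\leq n).
\end{equation}

Let $e_m$ be the endomorphism of $P_n$ which deletes the $m$th strand and puts
it back as a straight strand behind all the others. Apply it to both factors of
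$P_n\ast P_n$. It factors through $d_m$, kills the letters having $m$ as a
subscript, and fixes the other letters. Let $c$ be one of the generators of
$L_{m-1}$. If $m\notin\Index(c)$, then $e_m(c)=c$. If $m\in\Index(c)$, then
$e_m(c)=1$ and $c\in L_m$. In both cases $e_m(c)\equiv c$ modulo $L_m$. Hence
$e_m(w)\equiv w$ modulo $L_m$ for all $w\in L_{m-1}$. When $d_mw=1$ we have
$e_m(w)=1$, and \eqref{eq:step} follows.

Applying~\eqref{eq:step} for $m=1,\ldots,n$ shows that every cycle lies in
$L_n$.
\end{proof}

\begin{rem}
Working in $P_n\ast P_n$ also avoids a difficulty in~\cite[\S3.4]{MW}, where
the formulas for $s_i(A_{p,q})$ are imposed on free groups. In our indexing
these formulas give $s_1s_2A_{1,2}=A_{1,3}A_{2,3}A_{1,4}A_{2,4}$ and
$s_3s_1A_{1,2}=A_{1,3}A_{1,4}A_{2,3}A_{2,4}$. So the simplicial identity
$s_1s_2=s_3s_1$ needs the braid relation $[A_{1,4},A_{2,3}]=1$.
\end{rem}

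\subsection{Proof of Theorem~\ref{thm:main}}

We first check that $\alpha_k\in X_{k-1}$ is Brunnian and nontrivial. This is
clear for $k=3$. For $k\geq4$, set $x_0=x_{k-1}=1$ and $v_j=x_{j-1}x_j^{-1}$,
so that $\alpha_k=[v_1,\ldots,v_{k-1}]$. The braids $x_{j-1}$ and $x_j$ become
equal when the $j$th strand is deleted. Thus $d_jv_j=1$, and so
$d_j\alpha_k=1$, for every $j$. Each $v_j$ belongs to some basis of the free
group $X_{k-1}$. Its centralizer there is $\la v_j\ra$, which meets the
commutator subgroup trivially. Since $\la v_1,v_2\ra=\la x_1,x_2\ra$, we have
$[v_1,v_2]\neq1$, and induction gives $[v_1,\ldots,v_j]\neq1$ for
$2\leq j\leq k-1$.

For $\alpha=\alpha_k$ we have $Q_n=Q_{n,k}$. It remains to prove the following.

\begin{thm}\label{thm:general}
Let $k\geq3$, let $\alpha\in X_{k-1}$ be a nontrivial Brunnian braid, and let
$Q_n$ be generated by its $n$-strand cables. If $n\geq1$ and $(n,k)\neq(3,3)$,
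then
$$
\pi_n(S^k)\cong Z\bigl((P_n\ast_{Q_n}P_n)/[R_{i,j}\mid1\leq i<j\leq n]_S\bigr).
$$
\end{thm}
\begin{proof}
Both sides are trivial for $n=1$, so let $n\geq2$. The epimorphism
$\AP\ast\AP\to\calT$ maps $\tilde R_{i,j}$ onto $R_{i,j}$. By
Lemma~\ref{lem:onto}, equation~\eqref{eq:cone} and Lemma~\ref{lem:brun},
$$
\calB_n\calT=[R_{i,j}\mid1\leq i<j\leq n]_S.
$$

Next we show that $Z(\calT_m)=1$ for $m=n-1$. This is clear for $m=1$, so let
$m\geq2$. Then
$$
Q_m\cap Z(P_m)=1.
$$
Indeed, if $m=2$, then $k>3$ by hypothesis and $Q_2=1$. If $m\geq3$, the
intersection lies in the center of the nonabelian free group $X_m$. In
particular the full twist, a nontrivial central element of $P_m$, is not in
$Q_m$. So $Q_m$ is a proper subgroup of both factors of $\calT_m$. By the
normal form theorem, an element outside $Q_m$ whose reduced form ends in one
factor does not commute with any element of the other factor outside $Q_m$.
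Hence $Z(\calT_m)\leq Q_m\cap Z(P_m)=1$.

Lemma~\ref{lem:center}, Proposition~\ref{prop:classical}(1) and
Theorem~\ref{thm:model} now give
\[
Z(\calT_n/\calB_n\calT)=\calZ_n\calT/\calB_n\calT
\cong\pi_n(B\calT)\cong\pi_n(S^k).\qedhere
\]
\end{proof}

\end{document}
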